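# Smaller weakly universal Turing machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two Turing machines, with state-symbol pairs (2,3) and (4,2), are weakly universal. Both are in fact semi-weakly universal: the tape is blank to the left of the input, and a fixed word is repeated to the right. Both simulate Turing machines in polynomial time. The smallest weakly universal machines known before had pairs (2,4), (3,3) and (6,2). The (2,3) machine is Wolfram's, whose only previous universality proof needs a non-periodic infinite tape.

## 1 Introduction

The search for universal Turing machines with few states and symbols goes back to Shannon [11]. A *standard* machine starts with a finite input on an otherwise blank tape. A *weak* machine may have one fixed word repeated forever to the left of the input and another to the right. A *semi-weak* machine has such a word on one side only, and blanks on the other.

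The first small semi-weak machines are due to Watanabe, and further ones to Woods and Neary [14]. Cook, Eppstein and Wolfram [1,13] obtained much smaller weak machines by simulating the cellular automaton Rule 110. Neary and Woods [6] reduced these to (6,2), (3,3) and (2,4). To our knowledge their machines have remained the smallest. Table 1 collects the records; see [7] for a survey.

| Model | Smallest state-symbol pairs |
|---|---|
| standard | (15,2), (9,3), (6,4), (5,5), (4,6), (3,9), (2,18) |
| semi-weak | (7,3), (5,4), (4,5), (3,7), (2,13) |
| weak | (6,2), (3,3), (2,4) |
| **this paper (semi-weak, hence weak)** | **(4,2), (2,3)** |

*Table 1. Small universal Turing machines.*

Wolfram [13] conjectured that a particular (2,3) machine is universal. Smith [12] showed that it carries out unbounded computations when given an infinite tape that encodes longer and longer finite computations. That tape is not ultimately periodic, so his result does not give weak universality.

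Here we give a periodic tape for Wolfram's machine, which we call $U_{2,3}$, and for a new machine $U_{4,2}$. They are defined in Tables 3 and 4.

**Theorem 1.** *Let $U$ be $U_{2,3}$ or $U_{4,2}$, and let $M$ be a deterministic single-tape Turing machine. There are words $W$ and $H$, a state $u$, and an encoding $x\mapsto\langle x\rangle$ computed by a finite-state transducer, with the following property. Start $U$ in the configuration*
$$\mathbf{u_1},\ \ldots 000\underline{0}\,\langle x\rangle\,WWW\ldots$$
*Then $M$ halts on $x$ if and only if $U$ is at some time in state $u$ with the word $H$ beginning at its head. If $|x|=n$ and $M$ halts in $t$ steps, this happens within $O((n+t)^6)$ steps of $U$.*

Taking $M$ to be universal fixes $W$ and $H$ once and for all. As with the machines of [1,2,6], our machines never stop, and halting is signalled by a fixed finite pattern. Our time bound is larger than the $O(t^4\log^2t)$ of [6].

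We do not simulate Rule 110, and the proof uses no earlier universality result for small machines. Two ideas come from Smith [12]: a block of non-blank symbols of $U_{2,3}$ computes running parities, and such blocks can be programmed. Describing half a tape by the states in which the head leaves it is the classical method of crossing sequences [3]. The power series maps below resemble the polynomial Collatz map of [4].

### 1.1 Preliminaries

A configuration is written as a state followed by the tape, with the scanned square underlined. The symbol $\vdash^s$ denotes $s$ steps.

We work with power series in $D$ over $\mathbb F_2$, and put $X=1+D$. The *order* of a series is its least exponent of $D$. A *unit* is a series of order 0, and $f(0)$ is the coefficient of $D^0$ in $f$. Polynomials in $D$ are also polynomials in $X$. When $k$ is a power of two, $(f+g)^k=f^k+g^k$, and so $X^k=1+D^k$.

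## 2 Echo circuits and stream programs

Our machines run *stream programs*. These simulate *echo circuits*, which in turn simulate Turing machines.

### 2.1 Echo circuits

An echo circuit has a control alphabet $\{1,\dots,A\}$, channels $1,\dots,w$ with *multipliers* $\mu_i\in\{1,2,4,8\}$, and a function $F:\{1,\dots,A\}\times\mathbb F_2^w\to\mathbb F_2^w$. Given a power of two $q\ge64$, put
$$e_r=1+q+\dots+q^{r-1}\qquad(r\ge1).$$
The run on a control sequence $a_0,a_1,\dots$ is defined by
$$y_i(\tau)=\sum_{r\ge1}z_i(\tau-\mu_ie_r),\qquad z(\tau)=F(a_\tau,y(\tau)),\tag{1}$$
with $z=0$ at negative times. We say that $z_i(\tau)$ is *written* on channel $i$ and that $y_i(\tau)$ is *delivered* by it. Thus each bit written returns infinitely often, and simultaneous echoes add modulo 2.

**Lemma 2.** *For every $M$ there is an echo circuit, independent of $q$, with the following property. For each $q$, a finite-state transducer turns an input $x$ of length $n$ into $O(n)$ control letters. When these are followed by repetitions of a fixed control word, channel 1 eventually delivers a 1 if and only if $M$ halts on $x$. If $M$ halts in $t$ steps, this happens by time $O((n+t)^3)$.*

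*Proof.* We may assume that the tape of $M$ is one-way infinite and that a halting configuration is its own successor. Write a configuration as a word $C$, with the state attached to the scanned symbol. Let $C'$ be its successor, extended by one blank square.

Let $\theta(\tau)=\lfloor\tau/q\rfloor\bmod2$. The letter $a_\tau$ consists of $\theta(\tau)$, $\theta(\tau-1)$ and the $\tau$-th symbol of $\triangleright C_0\triangleleft000\ldots$, where $C_0$ is the initial configuration and 0 is a new symbol. After $O(n)$ letters, padded to a multiple of $2q$, this sequence repeats a fixed word of length $2q$.

*Finite memory.* To remember a bit for one step, take two channels of multiplier 1, labelled 0 and 1. At time $\tau$, write the bit on channel $\theta(\tau)$ and read channel $\theta(\tau-1)$. For $r\ge2$ we have $e_r\equiv q+1\pmod{2q}$, so $\theta(\tau-e_r)\ne\theta(\tau-1)$. Only the echo with delay $e_1=1$ is therefore read.

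So the circuit can run any finite automaton, and we describe it as one. Parallel channels let a "channel" carry symbols of a finite alphabet, with 0 coded by the zero vector. The automaton writes 0 unless we say otherwise.

*Signals.* A single 1 written at time 0 on channels of multipliers 1, 2, 4, 8 gives signals at the times $e_r$, $2e_r$, $4e_r$, $8e_r$. Four more channels give a signal at $6e_r$.

1. The first has multiplier 2, and a 1 is written on it at each time $e_r$. During $[e_r,2e_r)$ it delivers 1 exactly at the times $e_r+2e_p$ with $p<r$.
2. These 1s are copied to the second, of multiplier 1. During $[2e_r,4e_r)$ it delivers 1 exactly at the times $2e_r+2e_p$ with $p<r$.
3. These 1s are copied to the third, of multiplier 2. During $[4e_r,8e_r)$ it delivers 1 exactly at the times $4e_r+2e_p$ with $p<r$.
4. The fourth has multiplier 2, and a 1 is written on it at each time $4e_r$. During $[4e_r,8e_r)$ it delivers 1 exactly at the times $4e_r+2e_p$ with $p\le r$.

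In each case the other echoes miss the interval, since $e_{r+1}>64e_r$. During $[4e_r,8e_r)$ the last two channels differ only at time $6e_r$.

*Phases.* The simulation uses three *clock* channels of multipliers 2, 4, 8, two *loop* channels of multiplier 4, and a *transfer* channel of multiplier 2. A 1 is written on each clock channel at time 0, and $\triangleright C_0\triangleleft$ is copied from the control to the transfer channel.

A phase begins at a signal $e=e_s$ with $s\ge2$. At that moment we require:

- (a) all non-zero writes so far on these six channels, which we call *old* writes, occurred before time $e/2$;
- (b) the sequence written on the transfer channel ends with $\triangleright C\triangleleft$ followed by zeros, where $C$ is the current configuration of $M$.

The first phase begins at the second signal of the form $e_r$ after the input has been copied. Then (a) and (b) hold, and $e=O(n)$.

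We analyse the phase at times below $e_{2s}$, and check afterwards that it ends by then. Only delays with $r<2s$ matter. Since $e_{s+p}=q^pe+e_p$, every such $r\ne s$ satisfies
$$e_r\equiv e_p\pmod{qe}\quad\text{for some }1\le p<s,\qquad 0<8e_p<e/8.\tag{2}$$

*The clock.* The automaton *ticks* at times $2e$, $4e$ and $6e$. After that it ticks whenever all three clock channels deliver 1. At each tick it writes 1 on all three. We show by induction that the ticks are exactly the positive multiples of $2e$. Let $\tau>6e$.

Suppose that $2e$ divides $\tau$. On the channel of multiplier $\mu$, the delay $\mu e$ delivers the 1 written at time 0 or at an earlier tick. By (2), every other delay refers to a time strictly between $2e-e/8$ and $2e$ modulo $2e$, when nothing was written. So the automaton ticks.

Suppose that $2e$ does not divide $\tau$. An echo of a tick requires $\tau\bmod2e=\mu e_p$ for some $p<s$, and this holds for at most one $\mu$. An echo of an old write requires $\tau\in[\mu e_r,\mu e_r+e/2)$ for some $r\ge s$, which also holds for at most one $\mu$. So one of the three channels delivers 0, and there is no tick.

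*The loop.* Call $[2je,2(j+1)e)$ *frame $j$*. There is a letter-to-letter finite transducer which, from any state, turns $\triangleright C\triangleleft00$ into $0\triangleright C'\triangleleft$ and then outputs 0 while it reads 0. It resets at $\triangleright$ and applies the local rule of $M$ with a delay of one symbol. It also remembers whether the last configuration it wrote is halting.

The automaton runs this transducer once in each odd frame, and we call this a *pass*. Frame 1 reads the transfer channel. Each later odd frame $j$ reads the loop channel that was written in frame $j-2$. The output goes to one loop channel if $j\equiv1\pmod4$, and to the other if $j\equiv3\pmod4$. Except in frame 1, it is also copied to the transfer channel.

In frame 1 the transfer channel delivers exactly what was written on it in frame 0. Indeed, shorter delays refer to times in $(e,4e)$, when nothing is written on it, and longer delays refer to negative times.

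In an odd frame $j\ge3$, the delay $4e$ delivers the output of frame $j-2$. By (2), any other delay refers to a frame congruent to $j$ modulo 4, or to the last $e/8$ steps of a frame congruent to $j-1$. The channel being read has no writes there, old or new.

Each pass therefore simulates one step of $M$ and moves the last $\triangleleft$ two places later in its frame. Whatever precedes the last $\triangleright$ has no effect on this. At the tick that closes a pass, the automaton writes 1 on channel 1 if the last configuration is halting. Channel 1 has multiplier 1, so the first such 1 is delivered a step later.

*The end of a phase.* The phase ends at the tick closing a pass if $\triangleleft$ was output in one of the last two steps of that pass. By (a), the number $\nu$ of passes satisfies $e/2\le\nu<e$. The phase ends at time $4\nu e$, and
$$e_{2s-1}<2e^2\le4\nu e<4e^2<e_{2s}/2,$$
because $e_{2s}=((q-1)e+2)e$. The next signal of the form $e_r$ is thus $e_{2s}$. Conditions (a) and (b) hold for it, and the next phase begins there.

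Suppose step $t$ of $M$ is simulated in the phase beginning at $e$. Either this is the first phase, or the previous phase had $\Omega(\sqrt e)$ passes. Hence $e=O(n+t^2)$, and step $t$ is finished by time $4te=O((n+t)^3)$. ∎

### 2.2 Stream programs

A stream program acts on a series $\eta\in\mathbb F_2[[D]]$. An *instruction* is a pair $(c,k)$, where $c$ is a polynomial with $c\equiv1\pmod{X^4}$ and $k\ge\deg c+4$. Its action is
$$\eta\longmapsto\frac{Q\eta+c}{X^k},\qquad Q\eta=\begin{cases}\eta/D&\text{if }\eta(0)=0,\\ \eta&\text{if }\eta(0)=1.\end{cases}$$
In the first case we say that the instruction *pops*. A *program* is a sequence of instructions, executed in order.

**Lemma 3.** *Fix an echo circuit. For every sufficiently large power of two $q$ there are finite programs $\pi_1,\dots,\pi_A$ with the following property. When $\pi_{a_0}\pi_{a_1}\cdots$ is run from $\eta=0$, the 32nd instruction of $\pi_{a_\tau}$ pops if and only if $y_1(\tau)=1$. This* marked *instruction is the same in every $\pi_a$, and no other instruction has its value of $k$.*

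The program $\pi_a$ first reads the delivered bits. In doing so it adds to the series a polynomial that depends on those bits. We write this polynomial as the desired contribution plus an error, and end $\pi_a$ with instructions that remove the echoes of every possible error.

*Proof.* Add a last channel, numbered $w\ge2$, of multiplier 1. The function $F$ always writes 1 on it and ignores what it delivers. We need to realise (1) only for $i<w$. Put
$$I_i=\sum_{2^{i+1}\le l<2^{i+2}}D^{4l}=D^{2^{i+3}}X^{2^{i+3}-4},\qquad I(y)=\sum_i y_iI_i,\qquad\rho=2^{w+4}.$$
The polynomial $I(y)$ has degree below $\rho$ and has $\omega(y)=\sum_i y_i2^{i+1}<\rho$ terms. The numbers $\omega(y)$ are distinct multiples of 4. Choose a power of two $N\ge(A+3)\rho$, and put
$$m=4N,\qquad K=\mathbb F_2[[D^m]],\qquad E=(D/X)^m,\qquad Z=D^mX^{(q-1)m}.$$
Since $1+E=X^{-m}$, we have $E=Z(1+E)^q=Z+ZE^q$. Iterating gives $E=\sum_rZ^{e_r}$, and so
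$$E^\mu=\sum_{r\ge1}Z^{\mu e_r}\qquad(\mu=1,2,4,8).\tag{3}$$

Within one program $\pi_a$, let the *height* $h$ be the number of pops so far, and let $\ell$ be the sum of the values $k$ so far. We follow $R=D^hX^\ell\eta$ in place of $\eta$. An instruction $(c,k)$ then does three things:

- it increases $h$ by 1 if the coefficient of $D^h$ in $R$ is 0;
- it adds $D^hX^\ell c$ to $R$, using the new $h$;
- it increases $\ell$ by $k$.

*Step 1: the reader.* The first part of $\pi_a$ uses $k=3N$ throughout, except that its 32nd instruction has $k=2N$. So $X^\ell\equiv1\pmod{D^N}$. By the Chinese remainder theorem we may prescribe each $c$ modulo $D^N$, with $\deg c<N+4$. The residues are, in order:

- $2\rho$ copies of $1/X$, with $D^{2\rho-1}$ added to the first and $D^{(a+1)\rho}$ added to the last;
- $\rho$ copies of 0, then 1, then 0.

Suppose that initially $R\equiv I(y)\pmod{D^{2\rho+1}}$. The first instruction pops and places an extra 1 at position $2\rho$. Adding $D^h/X$ complements the coefficients from position $h$ on. The 1s of $I(y)$ are isolated, so each of the first $\rho$ pairs of instructions passes one 0, and also the next coefficient if that is a 1.

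The 1s of $I(y)$ all lie below position $\rho$, so these pairs end at height $\rho+\omega(y)<2\rho$. The last of them therefore adds an extra term $D^{h(a,y)}$, where
$$h(a,y)=(a+2)\rho+\omega(y).$$
These numbers are distinct multiples of 4 in $[3\rho,N)$. The remaining instructions advance to the 1 at position $2\rho$, clear it, and pop it.

The pattern of pops depends only on $y$, and the 32nd instruction pops exactly when position 16 holds a 1, that is, when $y_1=1$. The reader ends at height $2\rho+1$, with a value of $\ell$ independent of $a$. It has added to $R$ a polynomial $\Phi(a,y)$ that depends only on $a$ and $y$, and
$$\Phi(a,y)\equiv I(y)+D^{h(a,y)}\pmod{D^N}.$$

*Step 2: the errors.* Define
$$J_{a,y}=\Phi(a,y)+I(y)+\sum_iF_i(a,y)E^{\mu_i}I_i.\tag{4}$$
This is a Laurent polynomial in $X$. It does not depend on $q$, and it has order $h(a,y)$.

Its negative powers of $X$ come from the last sum, in which all exponents are multiples of 4. At least one negative power survives. To see this, take the largest multiplier $\mu$ among the channels with $F_i(a,y)=1$; there is such a channel because $F_w=1$. The channels with this multiplier contribute $E^\mu$ times a non-zero polynomial of degree below $m$, and its lowest power of $X$ cannot be cancelled.

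Since $D^4\equiv1\pmod{X^4}$, we can therefore write
$$J_{a,y}=D^{h(a,y)}X^vc,\tag{5}$$
where $c$ is a polynomial, a unit, and congruent to 1 modulo $X^4$.

*Step 3: skips and absorbers.* A *skip* is an instruction $(D^m,k)$. If the coefficient of $D^h$ in $R$ is 0, it pops and adds a multiple of $D^m$, which we call its *fixed part*.

An *absorber* is a pair of instructions $(c,k),(c',k')$ with $c$ a unit. Suppose that it starts with
$$R\equiv\beta D^hX^{\ell+1}c\pmod{D^{h+2}},\qquad\beta\in\mathbb F_2.$$
If $\beta=0$, the first instruction pops and adds $D^{h+1}X^\ell c$, so the second does not pop. If $\beta=1$, the first does not pop and adds $D^hX^\ell c$, so the second pops. In both cases the height rises by one, and the total added is
$$\beta D^hX^{\ell+1}c+D^{h+1}X^\ell(c+X^kc').\tag{6}$$
The second summand is the absorber's *fixed part*.

After the reader, every $\pi_a$ continues with the same sequence. It has one skip or absorber for each height $h=2\rho+1,\dots,m-1$, and all its values $k$ are at least $m$. There is an absorber at each height $h(a',y')$, for all pairs $(a',y')$, and one more at height $m-4$. All other heights have skips. Every absorber is preceded by a skip, whose $k$ lets us choose the absorber's starting $\ell$ arbitrarily large and in any class modulo $m$.

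For the error $J=D^hX^vc$ in (5), we use the absorber $(c,k),(c,k)$ with $m\mid k$, started at $\ell\equiv v-1\pmod m$. Its fixed part is divisible by $D^m$. The first summand of (6) is $\beta J$ times a power of $X^m$, and that power lies in $1+D^mK$.

*Step 4: the last absorber.* This absorber deals with the sum $\Gamma$ of all fixed parts, including its own. It has the form $(c_*,k),(1,m)$ and starts at height $m-4$. Three skips follow it, the first two having $k=2m$. If $\ell$ is its starting value, then
$$\Gamma=\Gamma_0+D^{m-3}X^\ell c_*+X^{\ell+k}\Gamma_1.$$
Here $\Gamma_0\equiv0$ and $\Gamma_1\equiv D^{m-3}\pmod{D^m}$ are polynomials independent of $\ell$, $k$ and $c_*$.

Write $I_w=D^{\alpha+4}X^\alpha$. Choose $\ell\ge\deg\Gamma_1$ with $\ell\equiv\alpha-1\pmod m$, and put $s=\ell+1-\alpha+m$, a multiple of $m$ greater than $\ell$. Let $J_*=D^{m-4}X^{\ell+1}c_*$. We shall find $k$, $c_*$ and a polynomial $f$ such that
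$$\Gamma=D^{2s}X^{-s}J_*+Ef^mI_w.\tag{7}$$
With $T=X^{s-1}+D^{2s-1}$, equation (7) is equivalent to
$$D^{m-3}Tc_*=X^{m-\alpha}(\Gamma_0+X^{\ell+k}\Gamma_1)+D^{m+\alpha+4}f^m.\tag{8}$$

The polynomial $T$ is coprime to $X$ and $D$. It is squarefree, because the derivative of $DT$ is $X^{s-2}$. So $f\mapsto f^m$ is a bijection modulo $T$. For any $k$ we can thus choose $f$ with $\deg f\le\deg T$ and $f\equiv1\pmod X$ so that $T$ divides the right side of (8).

That side has order exactly $m-3$, so (8) defines a polynomial $c_*$ that is a unit. Modulo $X^4$, both $D^{m-3}T$ and the right side equal 1, so $c_*\equiv1\pmod{X^4}$. For large $k$,
$$\deg c_*=k+\deg\Gamma_1-s-m+3\le k-4.$$
Hence $(c_*,k)$ is an instruction and (7) holds. By (7), $D^m$ divides $\Gamma$, so it divides the fixed part of this absorber too.

Nothing chosen so far depends on $q$. For any sufficiently large $q$, we choose the $k$ of the final skip so that $\pi_a$ ends with $\ell=(q-1)m$.

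*Step 5: correctness.* Let $J$ range over the $J_{a',y'}$ and $J_*$. Their orders are distinct multiples of 4 in $[3\rho,m-4]$. We claim that between programs
$$\eta=\sum_iY_iI_i+\sum_JB_JJ,\qquad Y_i,B_J\in K.\tag{9}$$
This holds initially, with all coefficients 0.

Suppose that (9) holds before $\pi_a$, and put $y_i=Y_i(0)$. Then $\eta\equiv I(y)\pmod{D^{2\rho+1}}$, so Step 1 applies. By (4), after the reader
$$R=\sum_i\bigl(Y_i+y_i+F_i(a,y)E^{\mu_i}\bigr)I_i+\sum_JB'_JJ,\qquad B'_J\in K.$$
The coefficients in the first sum lie in $D^mK$. Put $\beta_J=B'_J(0)$. By induction on $h$, when the skip or absorber for height $h$ begins we have
$$R\equiv\sum_{\operatorname{ord}J\ge h}\beta_JJ\pmod{D^m}.$$
Indeed, this congruence gives the hypothesis of that skip or absorber. A skip leaves $R$ unchanged modulo $D^m$, and by (6) the absorber for $J$ cancels $\beta_JJ$ modulo $D^m$.

After all the absorbers, the coefficient of every $J$ lies in $D^mK$. The fixed parts add $\Gamma$, which by (7) changes only the coefficients of $J_*$ and $I_w$, by elements of $D^mK$. The new series is $R/Z$, and $Z/D^m$ is invertible in $K$. So (9) holds again, with new coefficients $Y_i'$ satisfying
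$$ZY_i'=Y_i+y_i+F_i(a,y)E^{\mu_i}\qquad(i<w).$$

Let $y(\tau)$ be the vector read by $\pi_{a_\tau}$, and let $z(\tau)=F(a_\tau,y(\tau))$. Multiply the last equation by $Z^\tau$ and sum over $\tau$. The terms in $Y_i$ telescope, leaving
$$\sum_\tau y_i(\tau)Z^\tau=E^{\mu_i}\sum_\tau z_i(\tau)Z^\tau\qquad(i<w).$$
By (3), this is (1). The claims about the marked instruction follow from Step 1, since all other instructions have $k\ge3N$. ∎

## 3 Two small semi-weakly universal Turing machines

We first describe what the two machines have in common. Divide the tape into *blocks*, of one square for $U_{2,3}$ and two squares for $U_{4,2}$. In the runs we consider, the head crosses a block boundary leftwards only in state $u_1$. The tape to the left of a boundary therefore receives no information from the right.

Run that left part alone, putting the head back on its last square in state $u_1$ each time it leaves. The states in which it leaves encode bits $g_0,g_1,\dots$, in a way specified below for each machine. We call $g=\sum g_iD^i$ the *stream* at the boundary.

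Each machine has two *cell* words, of values 0 and 1, and a *switch* word. It also has parameters $d$, $\lambda$, $\kappa$ and $P$, listed in Table 2.

| | cells 0, 1 | switch | $d$ | $\lambda$ | $\kappa$ | $P$ |
|---|---|---|---|---|---|---|
| $U_{2,3}$ | 1, 2 | 00 | 2 | 2 | $D$ | $X$ |
| $U_{4,2}$ | 00, 01 | 10 00 11 11 11 | 4 | 5 | $1+D$ | $1+X+X^3+X^4$ |

*Table 2. Encodings.*

Put $g_*=\kappa/X^d$. This is $X^{-1}+X^{-2}$ for $U_{2,3}$ and $X^{-3}$ for $U_{4,2}$. Sections 3.1 and 3.2 verify the following properties.

- **(P1)** A cell adds each incoming bit to its value and outputs the new value. So a cell of value $b$ turns the stream $g$ into $(g+b)/X$, and cells $b_0,\dots,b_{l-1}$ turn it into $(g+\sum b_iX^i)/X^l$.
- **(P2)** If $g(0)\ne\kappa(0)$, the switch turns $g$ into $(g+P)/X^\lambda$. If $g\equiv\kappa\pmod{D^d}$, it turns $g$ into $\bigl((g+\kappa)/D^d+P\bigr)/X^\lambda$.
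- **(P3)** The blank half-tape, followed by a fixed sequence of cells, has stream $g_*$.

**Lemma 4.** *Let $G=g_*+P$, and represent $\eta$ by the stream $g_*+G\eta^d$. Every instruction $(c,k)$ is carried out by a switch followed by $dk-\lambda$ suitable cells. The instruction pops exactly when the first bit entering the switch is $\kappa(0)$.*

*Proof.* For both machines $G$ is a unit, and its exponents of $X$ lie in $[-3,4]$. Since $X^d=1+D^d$, we have $g_*\equiv\kappa\pmod{D^d}$ and $(g_*+\kappa)/D^d=g_*$. So the first case of (P2) applies when $\eta(0)=1$, and the second when $\eta(0)=0$. In both, the switch outputs $(G+G(Q\eta)^d)/X^\lambda$.

All exponents of $X$ in $G(1+c)^d+X^{dk}g_*$ lie in $[\lambda,dk)$, because $c\equiv1\pmod{X^4}$ and $\deg c\le k-4$. Write this polynomial as $X^\lambda\sum b_iX^i$, and use the $b_i$ as cell values. By (P1) the resulting stream is
$$g_*+G\bigl((Q\eta+c)/X^k\bigr)^d.\qquad∎$$

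### 3.1 $U_{2,3}$

| | $u_1$ | $u_2$ |
|---|---|---|
| 0 | $1Ru_2$ | $2Lu_1$ |
| 1 | $2Lu_1$ | $2Ru_2$ |
| 2 | $1Lu_1$ | $0Ru_1$ |

*Table 3. Table of behaviour for $U_{2,3}$.*

Bit 0 is an exit in state $u_2$. Bit 1 is an exit in state $u_1$ followed by an exit in state $u_2$. Below, $\underline{\,\cdot\,}$ marks the head just outside the displayed word.

Suppose the head enters a cell in state $u_2$. If it reads 1, it writes 2 and exits in $u_2$; when put back, it restores the 1 and leaves to the left. If it reads 2, it writes 0 and exits in $u_1$; when put back, it writes 1 and exits in $u_2$; when put back again, it restores the 2 and leaves to the left. So an arrival in $u_2$ outputs the value of the cell and preserves it. An arrival in $u_1$ flips the value and returns left. This proves (P1).

If the first bit entering a switch is 1, the computation begins
$$\mathbf{u_1},\underline00\ \vdash\ \mathbf{u_2},1\underline0\ \vdash\ \mathbf{u_1},\underline12\ \vdash\ \mathbf{u_1},\underline{\,\cdot\,}22.$$
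The cells $12$ would have reached the same configuration, so the switch acts as these cells.

If the first two bits are 0, 1, the head arrives in states $u_2,u_1,u_2$:
$$\mathbf{u_2},\underline00\vdash\mathbf{u_1},\underline{\,\cdot\,}20,\qquad\mathbf{u_1},\underline20\vdash\mathbf{u_1},\underline{\,\cdot\,}10,\qquad\mathbf{u_2},\underline10\vdash^3\mathbf{u_1},\underline{\,\cdot\,}12.$$
The two bits are consumed without output, and the switch has become the cells $12$. Their values 0, 1 give $P=X$, which proves (P2).

The blank half-tape first outputs 0, leaving the word 1. It then outputs 1, leaving the word 11. Each later visit turns at a fresh blank and sends the bit 0 through cells of values $1,1,0,\dots,0$. This outputs 0 and leaves cells of the same form, one longer. So the blank half-tape has stream $D$, and appending the cells $11$ gives $D/X^2=g_*$. This proves (P3).

### 3.2 $U_{4,2}$

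| | $u_1$ | $u_2$ | $u_3$ | $u_4$ |
|---|---|---|---|---|
| 0 | $1Lu_3$ | $1Ru_2$ | $1Ru_4$ | $0Ru_3$ |
| 1 | $0Lu_3$ | $0Ru_3$ | $0Lu_1$ | $1Ru_2$ |

*Table 4. Table of behaviour for $U_{4,2}$.*

Bit 0 is an exit in state $u_2$, and bit 1 is an exit in state $u_3$. The following six computations prove (P1):
$$\begin{array}{lll}
\mathbf{u_2},\underline00\vdash^2\mathbf{u_2},11\underline{\,\cdot\,}\qquad&\mathbf{u_3},\underline01\vdash^2\mathbf{u_2},11\underline{\,\cdot\,}\qquad&\mathbf{u_1},1\underline1\vdash^2\mathbf{u_1},\underline{\,\cdot\,}00\\[2pt]
\mathbf{u_2},\underline01\vdash^2\mathbf{u_3},10\underline{\,\cdot\,}&\mathbf{u_3},\underline00\vdash^2\mathbf{u_3},10\underline{\,\cdot\,}&\mathbf{u_1},1\underline0\vdash^2\mathbf{u_1},\underline{\,\cdot\,}01
\end{array}$$
The head turns by means of the following three, where $b\in\{0,1\}$:
$$\mathbf{u_3},\underline1b\vdash\mathbf{u_1},\underline{\,\cdot\,}0b,\qquad\mathbf{u_1},0\underline1\vdash^3\mathbf{u_3},10\underline{\,\cdot\,},\qquad\mathbf{u_1},0\underline0\vdash^3\mathbf{u_2},11\underline{\,\cdot\,}.$$

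If the first bit entering a switch is 0, the computation is
$$\begin{array}{rl}
&\mathbf{u_2},\ \underline10\ 00\ 11\ 11\ 11\\
\vdash^6&\mathbf{u_3},\ 01\ 01\ 10\ \underline11\ 11\\
\vdash^{10}&\mathbf{u_3},\ 01\ 10\ 11\ 10\ \underline11\\
\vdash^{18}&\mathbf{u_2},\ 10\ 11\ 11\ 10\ 11\ \underline{\,\cdot\,}
\end{array}$$
Five cells of values $1,1,0,1,1$ reach the same configuration on the bit 0, so the switch acts as these cells.

If the first four bits are $1,1,0,0$, each is consumed without output. After each in turn, the switch holds
$$00\ 00\ 11\ 11\ 11,\qquad01\ 01\ 01\ 11\ 11,\qquad01\ 00\ 01\ 01\ 11,\qquad01\ 01\ 00\ 01\ 01.$$
The last word is those same five cells. They give $P=1+X+X^3+X^4$, which proves (P2).

On the blank half-tape, each visit turns at a fresh block 00 and sends the bit 0 through cells of value 0. The stream is 0, and appending the cells $01\ 00\ 00$ gives $X^{-3}=g_*$. This proves (P3).

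### 3.3 Proof of Theorem 1

Take the circuit of Lemma 2, and then $q$ and the programs $\pi_a$ of Lemma 3. Encode each $\pi_a$ by Lemma 4. The word $\langle x\rangle$ consists of the cells in (P3), followed by the codes for the initial control letters. The word $W$ is the code for the repeated control word.

By (P3) the program starts from $\eta=0$. By Lemmas 2–4, $M$ halts on $x$ if and only if some marked instruction pops.

Let $H$ be the code of the marked instruction followed by a switch. Let $u$ be $u_2$ for $U_{2,3}$ and $u_3$ for $U_{4,2}$. If a marked instruction pops, the head first reaches its code in state $u$, and $H$ begins there.

Conversely, suppose that $U$ is in state $u$ with $H$ beginning at its head. The computations above show that every visited block to the right of the head's block is a cell word.

- For $U_{2,3}$, the second 0 of $H$ is therefore unvisited. It is followed by a cell, so it is the second square of a switch.
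- For $U_{4,2}$, the fifth or sixth square of $H$ begins a block. It holds 1, so that block is unvisited. It is not the sixth square, since the blocks $11\ 11\ 10$ never occur consecutively on the initial tape. So squares five to ten are the last three blocks of a switch.

In both cases the head is on the first square of a switch, and the distance to the next switch shows that its instruction is marked. Had this instruction not popped, the head would have arrived in the other state and moved straight right onto the square just shown to be unvisited. So it pops.

It remains to bound the time. A cell uses one incoming bit per output bit, and a switch uses at most $d$ extra bits in total. So before the head passes the first $L$ squares to the right of its starting position, $O(L)$ bits cross any boundary and $O(L)$ blank squares are visited. Each square is visited $O(1)$ times per bit, which gives $O(L^2)$ steps. One step of the circuit occupies a constant length of tape, so by Lemma 2 we may take $L=O((n+t)^3)$. ∎

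The run shows more than whether $M$ halts. The states in which the head first reaches the switches of a reader determine $y(\tau)$. They therefore reveal the configurations of $M$ carried by the loop channels, and in particular its output.

## 4 Discussion on lower bounds

Among state-symbol pairs with at least two states and two symbols, Theorem 1 leaves weak universality undecided only for (2,2) and (3,2). We prove no lower bound for either.

For standard machines, the halting problem is decidable for the pairs (2,2) [5,8] and (3,2) [9], and Pavlotskaya [8] claimed the same for (2,3). Her results assume a finite input and a transition rule reserved for halting, so there is no conflict with Theorem 1. The theorem does show that decidability for (2,3) fails once the right side of the tape may be periodic and halting is signalled by a pattern. This is so even for one fixed machine, repeated word and pattern, with a blank left side.

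Our construction relies on the repeated word on the right, and says nothing about $U_{2,3}$ or $U_{4,2}$ on finite inputs. Standard universality is known only for much larger machines [7,10]. On the other hand, Lemma 4 asks little of a machine beyond a parity cell and a switch. A (3,2) machine with these two components would be a natural next step.
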